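\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dprod}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{\Large Sampling by Orthogonal Subspaces, One Direction at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grupel's theorem on sampling a function of $O(\sqrt n)$ coordinates on the sphere by a random subspace and its orthogonal complement.
The original proof controls all the singular values of a random projection.
We show that one direction at a time is enough, and this reduces the theorem to the moments of chi-square variables.
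The argument covers every dimension and gives an explicit error term.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the Vector in Subspace Problem ({\it VSP}), Alice holds a point $u\in S^{n-1}$ and Bob holds a subspace $H\subseteq\bR^n$ of dimension $\lfloor n/2\rfloor$. They are promised that $u$ lies in $H$ or in $H^\perp$, and they communicate in order to find out which.

The problem goes back to Kremer \cite{kremer}. A single message of $O(\log n)$ qubits solves it, and Raz \cite{raz} showed that $O(\sqrt n)$ classical bits suffice. Klartag and Regev \cite{KR} proved that $\Omega(n^{1/3})$ bits are necessary. Grupel \cite{grupel} raised this to $\Omega(\sqrt n)$ for protocols whose {\it total rank} is at most a small multiple of $\sqrt n$. The total rank is the largest number of linear functionals of $u$ that Alice evaluates during one run. Recently Wang \cite{wang} removed the restriction on the rank, using spherical harmonics and Gaussian chaos estimates for an entire partition into rectangles.

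The bounds of \cite{KR} and \cite{grupel} come from sampling inequalities. Write $\sigma_{n-1}$ for the uniform probability measure on $S^{n-1}$, and $\sigma_V$ for the one on $S_V=S^{n-1}\cap V$. Let $\bP_H$ denote the uniform distribution on subspaces of dimension $\lfloor n/2\rfloor$. Klartag and Regev showed that $\sigma_H(A\cap H)$ is very likely to be close to $\sigma_{n-1}(A)$ when $\sigma_{n-1}(A)\geq Ce^{-cn^{1/3}}$. Spherical caps show that the exponent $1/3$ is optimal in their result, and they proposed to use $H$ and $H^\perp$ together. Grupel conjectured that the geometric mean of the two samples obeys a lower bound with exponent $1/2$, and he proved this for functions of few coordinates.

\begin{theorem}[Grupel {\cite[Theorem 1.2]{grupel}}]\label{thm:grupel}
There are universal constants $\alpha_1,\alpha_2,\alpha_3>0$ with the following property. Suppose that a measurable $f:S^{n-1}\to[0,\infty)$ is a function of the first $k\leq\alpha_1\sqrt n$ coordinates, with $\norm{f}_1=1$ and $\norm{f}_\infty\leq e^{\alpha_2\sqrt n}$. Then
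$$\bP_H\left(\sqrt{\int_{S_H}f\,d\sigma_H\int_{S_{H^\perp}}f\,d\sigma_{H^\perp}}\geq 0.9\right)\geq 1-\alpha_3e^{-\sqrt n}.$$
\end{theorem}

Our aim is a simpler proof of this theorem; we do not address the conjecture for general functions. The constants $\alpha_1=\alpha_2=10^{-6}$ and $\alpha_3=1$ will come from the following quantitative version.

\begin{theorem}\label{thm:main}
Let $1\leq k\leq q$ be integers. Suppose that a measurable $f:S^{n-1}\to[0,\infty)$ is a function of the first $k$ coordinates, with $\norm{f}_1=1$ and $\norm{f}_\infty\leq e^{k}$. Then
$$\bP_H\left(\sqrt{\int_{S_H}f\,d\sigma_H\int_{S_{H^\perp}}f\,d\sigma_{H^\perp}}\geq 1-10^4\,\frac{kq}{n}\right)\geq 1-e^{-q}.$$
\end{theorem}

We keep the starting point of \cite{grupel}: project $\sigma_H$ and $\sigma_{H^\perp}$ to $\bR^k$ and apply the Cauchy-Schwarz inequality to the two densities. The insight that their first order fluctuations cancel is also Grupel's. His proof goes on to confine all $k$ principal angles between $H$ and $\bR^k$, by way of Wishart matrices and Gordon's theorem. It then treats the normalizing constants by Stirling's formula, a small ball by Taylor expansion, and the complement of the ball by the Laplace method.

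Two observations make these steps unnecessary. First, the determinants in the two densities need no probabilistic estimate, since their product is at most $4^{-k}$ for every $H$, and this is the direction we need. Bernoulli's inequality then gives a lower bound on the whole unit ball, in which $H$ appears through just one number for each direction $\theta$ (Proposition \ref{prop:pointwise}). Second, intersecting $H$ and $H^\perp$ with $\bR\theta\oplus(\bR^k)^\perp$ bounds this number by three ratios of chi-square variables (Proposition \ref{prop:direction}). Minkowski's inequality takes care of the average over $\theta$, so no estimate has to hold for all directions at once.

The second observation adapts a classical device of multivariate statistics, which computes the law of a quadratic form in an inverse Wishart matrix (see \cite[\S 3.2]{muirhead}). We also use an identity of Cacoullos \cite{cacoullos}. What we need of both is proved below.

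In \S\ref{sec:applications} we recover the lower bound for bounded total rank, in the following form.

\begin{corollary}\label{cor:vsp}
Let $0<\varepsilon<1/2$. If a protocol for VSP has total rank at most $R$, uses at most $D$ bits and errs with probability at most $1/2-\varepsilon$, then
$$R+D\geq \varepsilon\sqrt n/100-2\ln(1/\varepsilon)-1.$$
In particular, error $1/3$ and total rank at most $\alpha_1\sqrt n$ force $D=\Omega(\sqrt n)$.
\end{corollary}

The theorems are proved in \S\ref{sec:proofs}, which does not rely on \S\ref{sec:applications}.

\section{Applications to VSP}\label{sec:applications}

This section is the rectangle argument of \cite[\S 2]{grupel}, with the error term of Theorem \ref{thm:main} in place of repetitions of the protocol. As usual, a protocol is defined on all pairs $(u,H)$, and its transcript determines its answer.

Let $\mu_0=\sigma_{n-1}\times\bP_H$. Let $\mu_1$ and $\mu_2$ be the laws of $(u,H)$ when $H$ is uniform and $u$ is then drawn from $\sigma_H$ and from $\sigma_{H^\perp}$, respectively.

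\begin{proof}[Proof of Corollary \ref{cor:vsp}]
Put $k=\lceil R+D+2\ln(1/\varepsilon)\rceil$ and $\delta=10^4k^2/n$. It is enough to show that $\delta\geq\varepsilon^2$, so suppose that $\delta<\varepsilon^2$. Fix the random coins so that the error probabilities $\eta_1,\eta_2$ under $\mu_1,\mu_2$ satisfy $\eta_1+\eta_2\leq1-2\varepsilon$. The transcripts split the inputs into at most $2^D$ rectangles $Q=A\times B$, and each $A$ is determined by at most $k$ linear functionals.

If $\sigma_{n-1}(A)\geq e^{-k}$, then after a rotation Theorem \ref{thm:main} applies to $1_A/\sigma_{n-1}(A)$ with $q=k$. Together with the Cauchy-Schwarz inequality it gives
$$\sqrt{\mu_1(Q)\mu_2(Q)}\geq\int_B\sqrt{\sigma_H(A\cap H)\,\sigma_{H^\perp}(A\cap H^\perp)}\,d\bP_H\geq(1-\delta)\mu_0(Q)-e^{-k}.$$
For smaller $A$ the last expression is negative, so the bound holds for every $Q$. Therefore
$$\sum_Q\sqrt{\mu_1(Q)\mu_2(Q)}\geq1-\delta-2^De^{-k}>1-2\varepsilon^2.$$
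On the other hand, group the rectangles by their answer and apply the Cauchy-Schwarz inequality twice. This bounds the same sum by
$$\sqrt{(1-\eta_1)\eta_2}+\sqrt{(1-\eta_2)\eta_1}\leq\sqrt{(2-\eta_1-\eta_2)(\eta_1+\eta_2)}\leq\sqrt{1-4\varepsilon^2}\leq1-2\varepsilon^2,$$
a contradiction.
\end{proof}

\section{Proofs}\label{sec:proofs}

Theorem \ref{thm:main} is trivial when $10^4kq>n$, so we assume that $1\leq k\leq q\leq n/10^4$. Let $m=\lfloor n/2\rfloor$ and $E=\bR^k\subseteq\bR^n$. We write $P_V$ for the orthogonal projection onto $V$, and $t_+=\max\{t,0\}$.

Recall that the first $\ell<d$ coordinates of a uniform point of $S^{d-1}$ have density proportional to
\begin{equation}\label{eq:marginal}
(1-|x|^2)^{(d-\ell-2)/2},\qquad |x|<1.
\end{equation}
Indeed, the fiber over $x$ is a sphere of dimension $d-\ell-1$ and radius $\sqrt{1-|x|^2}$, and the Jacobian of the projection equals this radius. Set
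$$a_d=\frac{d-k-2}{2},\qquad K_d=\int_E(1-|x|^2)_+^{a_d}\,dx.$$
The image of $\sigma_{n-1}$ under $P_E$ then has density $p(x)=(1-|x|^2)_+^{a_n}/K_n$.

For $V\in\{H,H^\perp\}$ define $M_V=P_EP_V|_E:E\to E$. Almost surely $E\cap H=E\cap H^\perp=\{0\}$, in which case both operators are positive definite. The map
$$J_V=M_V^{-1/2}P_E|_V:V\to E$$
satisfies $J_VJ_V^*=I$, so in a suitable orthonormal basis of $V$ it reads off the first $k$ coordinates. Since $P_E=M_V^{1/2}J_V$ on $V$, the image of $\sigma_V$ under $P_E$ has density
\begin{equation}\label{eq:density}
p_V(x)=\frac{\big(1-|M_V^{-1/2}x|^2\big)_+^{a_d}}{K_d\sqrt{\det M_V}},\qquad d=\dim V.
\end{equation}
We have $M_H+M_{H^\perp}=I$. Applying $t(1-t)\leq1/4$ and $1/t+1/(1-t)\geq4$ to the eigenvalues of $M_H$, we get
\begin{equation}\label{eq:free}
\det M_H\det M_{H^\perp}\leq4^{-k},\qquad
W(H,\theta):=|M_H^{-1/2}\theta|^2+|M_{H^\perp}^{-1/2}\theta|^2-4\geq0
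\end{equation}
for every unit vector $\theta\in E$. The first step involves no probability: $W$ is all we need to know about $H$.

\begin{proposition}\label{prop:pointwise}
For $x\in E$ with $0<|x|<1$,
$$\frac{\sqrt{p_H(x)p_{H^\perp}(x)}}{p(x)}\geq1-\frac{7k^2}{n}-2n|x|^4-n|x|^2\,W(H,x/|x|).$$
\end{proposition}

\begin{proof}
Write $s=|x|^2$, $b=|M_H^{-1/2}x|^2$, $b'=|M_{H^\perp}^{-1/2}x|^2$ and $W=W(H,x/|x|)$, so that $b+b'=4s+sW$. Note that $a_m\leq a_{n-m}\leq a_n/2$ and $K_{n-m}\leq K_m$. By (\ref{eq:density}) and (\ref{eq:free}), the left hand side is at least $\kappa\, t^{a_n/4}$, where
$$\kappa=\frac{2^{k/2}K_n}{K_m},\qquad t=\frac{(1-b)_+(1-b')_+}{(1-s)^4}.$$
Both factors are estimated by Bernoulli's inequality. We have
$$t\geq(1-b-b')(1+4s)=1-16s^2-sW(1+4s)\geq1-16s^2-5sW.$$
As $t\geq0$ and $1\leq a_n/4\leq n/8$, it follows that
$$t^{a_n/4}\geq1-\frac{a_n}{4}(1-t)\geq1-2ns^2-nsW.$$
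Next let $\lambda=a_m/a_n\in(0,1)$. Integrating $(1-|y|^2)_+^{a_m}\leq(1-\lambda|y|^2)_+^{a_n}$ over $y\in E$ gives $K_m\leq\lambda^{-k/2}K_n$. Since $2\lambda\geq(n-2k-5)/n\geq1-7k/n$,
$$\kappa\geq(2\lambda)^{k/2}\geq(1-7k/n)^k\geq1-7k^2/n\geq0.$$
Multiplying the two estimates proves the claim.
\end{proof}

It remains to bound $|x|$ and $W$. One moment estimate serves for both. For a random variable $\xi$ we write $\norm{\xi}_j=(\bE|\xi|^j)^{1/j}$.

\begin{lemma}\label{lem:ratio}
Let $1\leq j\leq n/60$ be an integer. If $Z$ and $X$ are independent chi-square variables with $\ell\leq j$ and $d\geq n/3$ degrees of freedom, respectively, then $\norm{Z/X}_j\leq10j/n$.
\end{lemma}

\begin{proof}
By the formula for the moments of a chi-square variable,
$$\bE\,Z^j\cdot\bE\,X^{-j}=\frac{\ell(\ell+2)\cdots(\ell+2j-2)}{(d-2)(d-4)\cdots(d-2j)}\leq\left(\frac{3j}{0.3\,n}\right)^j.$$
\end{proof}

\begin{proposition}\label{prop:direction}
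For each fixed unit vector $\theta\in E$ we have $\norm{W(H,\theta)}_q\leq60q/n$.
\end{proposition}

\begin{proof}
Let $L=\bR\theta\oplus E^\perp$. For $V\in\{H,H^\perp\}$ consider $y=P_{V\cap L}\theta$. Because $y\in L$, we have $P_Ey=\dprod{y}{\theta}\theta=|y|^2\theta$. Because $y\in V$, we have $|y|\geq|J_Vy|=|y|^2|M_V^{-1/2}\theta|$. Thus
\begin{equation}\label{eq:slice}
W(H,\theta)\leq\frac1{|P_{H\cap L}\theta|^2}+\frac1{|P_{H^\perp\cap L}\theta|^2}-4.
\end{equation}
The law of $H$ is invariant under the orthogonal maps of $L$, extended by the identity on $L^\perp$. Hence the law of the right hand side of (\ref{eq:slice}) does not change if we replace $\theta$ there by $g/|g|$, where $g$ is a standard Gaussian vector in $L$, independent of $H$. We do so, and condition on $H$.

Since $L$ has codimension $k-1$, the mutually orthogonal subspaces $H\cap L$ and $H^\perp\cap L$ have dimension at least $r=m-k+1\geq n/3$. Choose an $r$-dimensional subspace in each of them. Let $X$ and $Y$ be the squared lengths of the projections of $g$ onto these two subspaces, and let $Z=|g|^2-X-Y$. Then $X,Y,Z$ are independent chi-square variables with $r$, $r$ and $\dim L-2r=n-2m+k-1\leq k$ degrees of freedom. The right hand side of (\ref{eq:slice}) is now nonnegative and at most
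\begin{equation}\label{eq:three}
(X+Y+Z)\left(\frac1X+\frac1Y\right)-4=\frac{(X-Y)^2}{XY}+\frac ZX+\frac ZY.
\end{equation}

The first term on the right is also a ratio of chi-square variables \cite{cacoullos}. Indeed, $X/(X+Y)$ has the $\mathrm{Beta}(r/2,r/2)$ law, so $z=(X-Y)/(X+Y)$ has density proportional to $(1-z^2)^{(r-2)/2}$. By (\ref{eq:marginal}), $z$ is distributed as one coordinate of a normalized Gaussian vector in $\bR^{r+1}$. Therefore $(X-Y)^2/(XY)=4z^2/(1-z^2)$ has the law of $4\chi^2_1/\chi^2_r$, with independent numerator and denominator. By Lemma \ref{lem:ratio}, the $L^q$ norm of (\ref{eq:three}) is at most $(4+1+1)\cdot10q/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
View $f$ as a function on the unit ball of $E$, and let $\nu$ be the probability measure $f(x)p(x)\,dx$. Under $p$, the variable $|x|^2$ has the law of $\chi^2_k/(\chi^2_k+\chi^2_{n-k})\leq\chi^2_k/\chi^2_{n-k}$, with independent $\chi^2_k$ and $\chi^2_{n-k}$. Jensen's inequality, the bound $f\leq e^k$ and Lemma \ref{lem:ratio} with $j=2k$ give
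\begin{equation}\label{eq:radius}
\int|x|^2d\nu\leq\left(\int|x|^4d\nu\right)^{1/2}\leq\left(e^k\int|x|^{4k}p(x)\,dx\right)^{1/(2k)}\leq\frac{40k}{n}.
\end{equation}
Define $\Phi(H)=n\int|x|^2\,W(H,x/|x|)\,d\nu(x)$. By the Cauchy-Schwarz inequality, Proposition \ref{prop:pointwise} and (\ref{eq:radius}),
$$\sqrt{\int_{S_H}f\,d\sigma_H\int_{S_{H^\perp}}f\,d\sigma_{H^\perp}}\geq\int f\sqrt{p_Hp_{H^\perp}}\,dx\geq1-\frac{3207k^2}{n}-\Phi(H).$$
By Minkowski's integral inequality, Proposition \ref{prop:direction} and (\ref{eq:radius}),
$$\norm{\Phi}_q\leq60q\int|x|^2d\nu\leq\frac{2400kq}{n}.$$
Markov's inequality shows that $\Phi\leq2400e\,kq/n$ with probability at least $1-e^{-q}$. Since $k\leq q$ and $3207+2400e<10^4$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grupel}]
Take $\alpha_1=\alpha_2=10^{-6}$ and $\alpha_3=1$. If $10^{-6}\sqrt n<1$, then $f$ depends on no coordinate, so $f\equiv1$. Otherwise $f$ satisfies the assumptions of Theorem \ref{thm:main} with $k=\lceil10^{-6}\sqrt n\rceil\leq2\cdot10^{-6}\sqrt n$. For $q=\lceil\sqrt n\rceil\leq2\sqrt n$ we have $10^4kq/n\leq0.04$ and $e^{-q}\leq e^{-\sqrt n}$, as required.
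\end{proof}

\end{document}
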